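\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
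\newcommand{\LK}{\mathbf K}

\begin{document}

\title{On the Gauss-Manin connection of a Fourier-Mukai orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $S=\Spec R$ be a smooth connected complex variety, and let $\cD$ be a smooth and proper $R$-linear DG category. Getzler \cite{G} endowed the periodic cyclic homology
$$H(\cD)=\HP_0(\cD)\oplus\HP_1(\cD)$$
with a flat connection $\nabla$, and Tsygan \cite{T} lifted it to the periodic complex. The bundle $H(\cD)$ also has a Hodge filtration $F$. If $\cD=\Perf(P)$ for a smooth projective $S$-scheme $P$, one gets the de Rham cohomology $H(P)$ of $P$ over $S$. Call a filtered connection \emph{geometric} if it is a direct summand of some $H(P)$.

Which noncommutative Gauss-Manin connections are geometric? The question is at the heart of noncommutative Hodge theory \cite{KKP}. For arbitrary $\cD$ one knows that the Hodge-to-de Rham spectral sequence degenerates \cite{K}, \cite{M}, and that $\nabla$ is regular with quasi-unipotent local monodromy \cite{PVV}. The stronger properties of geometric connections, such as semisimplicity and the existence of a polarization, are usually obtained by embedding $\cD$ into some $\Perf(P)$ as an admissible subcategory.

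We answer the question for a class of categories where no such embedding is available in general. These are the quotients of abelian varieties by arbitrary finite groups of derived autoequivalences, the categorical counterparts of the asymmetric orbifolds of \cite{NSV}.

\begin{thm}\label{thm:main}
Let $X$ be an abelian scheme over $S$, and let a finite group $G$ act $R$-linearly on $\Perf(X)$. Then the filtered connection $H(\Perf(X)^G)$ is geometric. One can take for $P$ a disjoint union of abelian schemes over finite \'etale covers of $S$. In particular, the Gauss-Manin connection is semisimple and, with its Hodge filtration, underlies a polarizable complex variation of Hodge structure.
\end{thm}

There is an arithmetic version. Fix a prime $\ell$, and write $\LK=L_{K(1)}K$ for the $K(1)$-localization of algebraic $K$-theory at $\ell$. For a category $\cD$ over a number field $k$, put
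$$T_i(\cD)=\pi_i\LK(\cD\otimes_k\overline k)[1/\ell].$$
For a smooth projective variety $P$ one has $T_i(P)=\bigoplus_jH^{2j-i}(P_{\overline k},\Q_\ell(j))$ by \cite{Th}. For a general smooth and proper $\cD$ it is not even clear that $T_i(\cD)$ is finite dimensional.

\begin{thm}\label{thm:galois}
Let $X$ be a smooth projective variety over a number field $k$. Let a finite $\ell$-group $G$ act $k$-linearly on $\Perf(X)$, and put $\cD=\Perf(X)^G$.
\begin{itemize}
\item[(a)] $T_i(\cD)$ is a finite dimensional continuous representation of $\Gal(\overline k/k)$. It is de Rham at every place $v|\ell$, with de Rham module $\HP_i(\cD\otimes_kk_v)$.
\item[(b)] If $X$ is an abelian variety then, on an open subgroup of the Galois group, $T_i(\cD)$ is a direct summand of a sum of copies of $T_i(P)$ for an abelian variety $P$. In particular it is pure of weight $-i$.
\end{itemize}
\end{thm}

The variety $P$ cannot in general be built out of $X$. The Fourier transform itself already shows this. Let $X$ be principally polarized of dimension $g=2d>0$, with a symmetric theta bundle $L$, and let $\mathcal F$ be the Fourier-Mukai transform. The functor $\sigma=\mathcal F[d]$ has order four, and it generates an action of $\Z/16$ (see section \ref{s:fourier} for the conventions). The homology of the invariant category is a sum of twisted sectors indexed by the group. Denote the sector of $\sigma$ by $H(X,\sigma)$, respectively $T_i(X,\sigma)$; the latter has coefficients in $\overline\Q_2$.

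\begin{thm}\label{thm:fourier}
\begin{itemize}
\item[(a)] The sector $H(X,\sigma)$ is the bundle $\Gamma(X,L^2)$ of second order theta functions, placed in Hochschild degree $d$.
\item[(b)] Its Gauss-Manin connection has finite monodromy. The associated projective connection is the one defined by the heat equation.
\item[(c)] Let $X$ be defined over a number field, and let $\chi$ be a suitable one of the two characters in $H^1(E_{\overline\Q},\overline\Q_2)$, where $E$ is the curve $y^2=x^3-x$. On an open subgroup of the Galois group,
$$T_{-d}(X,\sigma)\simeq(\chi^{\otimes d})^{\oplus 2^g}.$$
\end{itemize}
\end{thm}

Thus complex multiplication by $\Q(i)$ appears in the Fourier orbifold of every such $X$, even when $\End(X_{\overline k})=\Z$.

Here is the idea of the proof. The group need not preserve any $t$-structure on $\Perf(X)$, so there are no fixed points to look at. But its action by conjugation on the category of endofunctors comes from an action on $X\times\widehat X$. Therefore, for a twisted sector $V$, we can compute $V^\vee\otimes V$: it is a sum of copies of the cohomology of an abelian scheme $B$ (Theorem \ref{thm:end}). The space $H^1(B)$ carries both a symmetric and an alternating form, and this forces it to split as $W\oplus W^\vee$. Unique factorization of characters then shows that $V$ is a multiple of $\bigwedge W$, twisted by a character. That character is invisible in $V^\vee\otimes V$, and we determine it by arithmetic: by $p$-curvature for the connection, and by $p$-adic Hodge theory for the Galois representation.

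The description of endofunctors is due to Orlov \cite{O}. The idea that the cohomology of $X$ is a spinor module over $H^1(X\times\widehat X)$ is from \cite{GLO}, and our result extends it to twisted sectors. When $G$ acts on the variety itself, the sectors are the cohomology of the fixed loci \cite{B}. For the Hodge theory of those invariant categories that do embed into varieties, see \cite{P}. Part (a) of Theorem \ref{thm:galois} is a short consequence of the descent theorem of Clausen, Mathew, Naumann and Noel \cite{CMNN} and of the comparison theorem in Matsumoto's preprint \cite{Ma}. Only Theorems \ref{thm:galois} and \ref{thm:fourier}(c) use these two results.

We do not settle the question for arbitrary smooth and proper families. Nor do we prove Blanc's lattice conjecture \cite{Bl} for our categories: the embeddings in Theorems \ref{thm:main} and \ref{thm:galois} are not shown to come from functors.

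\subsection{Cyclic homology in families}\label{ss:hp}

Categories are pretriangulated and idempotent complete. Tensor products and homology are taken over $R$. We normalize the Hodge filtration by Hochschild degree: $F^nH(\cD)$ is the sum of the images of $\HC^-_n(\cD)$ and $\HC^-_{n+1}(\cD)$. Thus a class of type $(p,q)$ in $H(P)$ has degree $p-q$. We use the following facts about smooth and proper categories.

\begin{itemize}
\item The modules $\HH_n(\cD)$ are finitely generated and projective, and $\operatorname{gr}_F^nH(\cD)=\HH_n(\cD)$ \cite{K}, \cite{M}.
\item The functor $\cD\mapsto(H(\cD),\nabla,F)$ is symmetric monoidal and commutes with base change. It takes direct sums of functors to sums. In particular the $\Hom$ pairing identifies $H(\cD^\op)$ with $H(\cD)^\vee$. On $H(P)$, the connection is the classical one. (The assertions about $\nabla$ follow from its description by invariance of $\HP$ under nilpotent extensions of the base, \cite{PVV}, section 3.)
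\item The connection has regular singularities. Over a smooth base in odd characteristic $p$, its $p$-curvature is nilpotent \cite{PVV}.
\end{itemize}
By regularity we may identify connections with local systems.

By \cite{D}, 1.12--1.13, there is a decomposition of filtered connections
\begin{equation}\label{eq:deligne}
H(P)=\bigoplus_\alpha U_\alpha\otimes E_\alpha .
\end{equation}
Here the $U_\alpha$ are polarizable complex variations of Hodge structure with irreducible, pairwise non-isomorphic local systems, and the $E_\alpha$ are constant filtered vector spaces. A filtered horizontal endomorphism has the form $\bigoplus 1\otimes e_\alpha$ with $e_\alpha$ filtered. Hence every geometric filtered connection is again of the form \eqref{eq:deligne}, and so underlies a polarizable complex variation of Hodge structure.

\subsection{Twisted sectors}\label{ss:sectors}

From here to the end of section \ref{s:end}, the ring $R$ is either as above or a number field containing enough roots of unity. Group actions are always coherent.

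Let a finite group $G$ act on a smooth and proper category $\cC$. The category $\cC^G$ of equivariant objects is Morita equivalent to the crossed product, and it is smooth and proper (\cite{BP}, Proposition 3.15). One has $\cC^G\otimes\cD^{G'}=(\cC\otimes\cD)^{G\times G'}$.

Representations of $G$ act on $\cC^G$ by tensor product. Hence class functions on $G$ act on $H(\cC^G)$ and $\HH_\bullet(\cC^G)$. Let $\delta_\sigma$ be the characteristic function of the conjugacy class of $\sigma$.

\begin{definition}
Let $\sigma\in G$ and $\Gamma=\langle\sigma\rangle$. Let $e_\sigma$ be the characteristic function of $\sigma$ on $\Gamma$. The \emph{twisted sector} of $\sigma$ is
$$H(\cC,\sigma)=e_\sigma H(\cC^\Gamma),\qquad \HH_\bullet(\cC,\sigma)=e_\sigma\HH_\bullet(\cC^\Gamma).$$
\end{definition}

The space $\HH_\bullet(\cC,\sigma)$ is the Hochschild homology of $\cC$ with coefficients in the bimodule $\sigma$ (\cite{GJ}, \cite{N}). One does not have to take $\Gamma$-invariants, because $\sigma$ acts trivially on this homology. If $\cC=\Perf(X)$ and $\sigma$ has kernel $\mathcal K$, then
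\begin{equation}\label{eq:trace}
\HH_n(\cC,\sigma)=H^{-n}(X,\mathbf L\Delta^*\mathcal K).
\end{equation}

\begin{lemma}\label{lem:res}
The map $e_\sigma\circ\Res^G_\Gamma:\delta_\sigma H(\cC^G)\to H(\cC,\sigma)$ is a split injection of filtered connections. The same map is a split injection on Hochschild homology.
\end{lemma}

\begin{proof}
By the projection formula, $\Ind\circ\, e_\sigma\circ\Res$ is multiplication by the induced class function $\Ind(e_\sigma)$. This function is a nonzero multiple of $\delta_\sigma$.
\end{proof}

Identify $(\cC^\Gamma)^\op$ with $(\cC^\op)^\Gamma$. Twisting an equivariant structure by a character $\rho$ in $\cC^\op$ amounts to twisting it by $\rho^{-1}$ in $\cC$. So $\rho$, and with it $e_\sigma$, is self-adjoint for the $\Hom$ pairing. Therefore
\begin{equation}\label{eq:dual}
H(\cC^\op,\sigma)=H(\cC,\sigma)^\vee,\qquad
\HH_n(\cC,\sigma^{-1})\simeq\HH_n(\cC^\op,\sigma)=\HH_{-n}(\cC,\sigma)^\vee .
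\end{equation}

\subsection{Autoequivalences of abelian schemes}\label{ss:orlov}

Let $X$ be an abelian scheme over $S=\Spec R$. Put $\cC=\Perf(X)$ and $Y=X\times_S\widehat X$. The duality between $X$ and $\widehat X$ defines a nondegenerate \emph{symmetric} form $q$ on $H^1(Y)$. The Fourier-Mukai transform in one variable, followed by a shear, is an equivalence
\begin{equation}\label{eq:orlov}
\Perf(Y)\simeq\Perf(X\times_SX)=\cC^\op\otimes\cC .
\end{equation}
It sends a point $(x,\alpha)$ to the functor of translation by $x$ and tensoring with $\alpha$.

\begin{proposition}[Orlov]\label{prop:orlov}
Let $\Phi$ be an $R$-linear autoequivalence of $\cC$. Under \eqref{eq:orlov}, conjugation by $\Phi$ becomes $f_*(-\otimes N)$. Here $N$ is a line bundle on $Y$, and $f$ is an automorphism of the abelian scheme $Y$ that preserves $q$.
\end{proposition}

Over a field this is \cite{O}, Theorem 2.10 and Proposition 2.18; see \cite{GLO} for the formulation in terms of $q$. The general case follows by looking at the fibers. Indeed, the kernel of the conjugation functor restricts to the structure sheaf of a point over every closed point of $Y$. So it is a sheaf, flat over $Y$, and hence a line bundle on the graph of a morphism $f$. The remaining assertions can be checked on fibers.

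\section{The endomorphisms of a twisted sector}\label{s:end}

\subsection{Definitions}

Keep the notation of \ref{ss:orlov}, and let a cyclic group $\Gamma=\langle\sigma\rangle$ of order $n$ act on $\cC$. Transport the diagonal action on $\cC^\op\otimes\cC$, which is the action by conjugation, to $\Perf(Y)$. By Proposition \ref{prop:orlov}, $\sigma^m$ acts as $f^m_*(-\otimes N_m)$, and $f^n=1$. The kernels of these functors are sheaves. So the coherence data of the action are simply an associative system of isomorphisms $(f^m)^*N_{m'}\otimes N_m\simeq N_{m+m'}$.

Let $Z\subset Y$ be the fixed locus of $f$. It is a smooth projective subgroup scheme, and its identity component $B$ is an abelian scheme. Restricting the $N_m$ to $Z$ gives an $\cO_Z$-linear action of $\Gamma$ on $\Perf(Z)$. The restriction functor $\iota^*:\Perf(Y)\to\Perf(Z)$ is equivariant.

Equivariant objects of $\Perf(Z)$ are modules over the $\cO_Z$-algebra $\bigoplus_{m\in\Z/n}N_m|_Z$. Locally this algebra is $\cO_Z[t]/(t^n-a)$ with $a$ invertible. It is therefore commutative, and its spectrum $\widetilde Z$ is a finite \'etale cover of $Z$. We get
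$$\Perf(Z)^\Gamma=\Perf(\widetilde Z),$$
and the characters of $\Gamma$ act by deck transformations. Define $\Psi$ to be the composition
$$(\cC^\op)^\Gamma\otimes\cC^\Gamma=(\cC^\op\otimes\cC)^{\Gamma\times\Gamma}
\xrightarrow{\ \Res\ }\Perf(Y)^\Gamma\xrightarrow{\ \iota^*\ }\Perf(\widetilde Z).$$

\begin{thm}\label{thm:end}
The functor $\Psi$ induces an isomorphism
$$\HH_\bullet(\cC^\op,\sigma)\otimes\HH_\bullet(\cC,\sigma)\simeq e_\sigma\HH_\bullet(\widetilde Z).$$
Hence, over a complex base, it induces an isomorphism of filtered connections $\End H(\cC,\sigma)\simeq e_\sigma H(\widetilde Z)$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:res} to the element $(\sigma,\sigma)$ of $\Gamma\times\Gamma$. It shows that $\Res$ is a split injection
$$\HH_\bullet(\cC^\op,\sigma)\otimes\HH_\bullet(\cC,\sigma)\to\HH_\bullet(\cC^\op\otimes\cC,\sigma).$$
By the K\"unneth formula for Hochschild homology with coefficients in bimodules, the two sides are projective of the same rank. So the map is bijective.

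It remains to show that $\iota^*:\HH_\bullet(\Perf(Y),\sigma)\to\HH_\bullet(\Perf(Z),\sigma)$ is bijective. By \eqref{eq:trace}, it is obtained by taking cohomology from a morphism of complexes of sheaves on $Y$. Their homology sheaves are coherent and supported on $Z$. We may therefore complete at a point of $Z$ and trivialize $N_1$. Since $f$ has finite order, $Y$ is then the product of $Z$ and a formal vector space $\mathcal N$, on which $f$ is linear with $1-f$ invertible. The graph of $f$ meets the diagonal of $\mathcal N$ transversally at the origin. So the Hochschild homology of $\mathcal N$ with coefficients in this graph has rank one, and restriction to the origin maps it isomorphically. The K\"unneth formula gives the claim.

The last assertion follows from \eqref{eq:dual} and $\operatorname{gr}_FH=\HH$.
\end{proof}

The next lemma applies both to de Rham and to $\ell$-adic cohomology. In the $\ell$-adic case we take coefficients in $\Ql$ and twist $H^m$ by $m/2$, using a square root of the cyclotomic character on an open subgroup.

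\begin{lemma}\label{lem:W}
After a finite \'etale base change, $e_\sigma H^\bullet(\widetilde Z)\simeq H^\bullet(B)^{\oplus c}$ for some $c\geq0$, compatibly with the Hodge filtration. Moreover $H^1(B)\simeq W\oplus W^\vee$ for a semisimple local system, respectively Galois representation, $W$.
\end{lemma}

\begin{proof}
After base change, every component of $\widetilde Z$ has geometrically connected fibers. Such a fiber is a connected \'etale cover of a translate of $B$. Hence the restriction from $H^\bullet(Y)$ to the cohomology of a component is surjective, and has the same kernel as the restriction to $B$. It follows that $H^\bullet(\widetilde Z)$ is the tensor product of $H^\bullet(B)$ with the space of functions on the set of components. Deck transformations act on the second factor only. This proves the first claim.

Choose an $f$-invariant polarization of $Y$. It gives a nondegenerate alternating form $\psi$ on $H^1(Y)$. Both $q$ and $\psi$ are $f$-invariant, and $f$ has finite order. So they remain nondegenerate on $H^1(Y)^f=H^1(B)$. Define an automorphism $a$ of $H^1(B)$ by $q(x,y)=\psi(ax,y)$. It commutes with the monodromy, respectively with the Galois group. Since $q$ is symmetric,
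$$\psi(ax,y)=-\psi(x,ay).$$
Therefore $\psi$ pairs the generalized eigenspaces of $a$ with eigenvalues $\mu$ and $-\mu$. As $a$ is invertible, $\mu\neq-\mu$. Choose one eigenvalue from each pair, and let $W$ be the sum of the corresponding generalized eigenspaces. It is semisimple by \cite{D}, respectively by \cite{F}.
\end{proof}

\section{Recovering a connection from its endomorphisms}\label{s:root}

We first recover the local system up to a character.

\begin{lemma}\label{lem:root}
Let $V\neq0$ and $W$ be finite dimensional representations of a group $\Pi$ over an algebraically closed field of characteristic zero. Assume that $W$ is semisimple and
$$V^\vee\otimes V\simeq\Big(\bigwedge(W\oplus W^\vee)\Big)^{\oplus c}.$$
Then, on a subgroup of finite index,
$$V\simeq\eta\otimes\Big(\bigwedge W\Big)^{\oplus r}$$
for a character $\eta$ and an integer $r>0$. In particular $\eta$ is a direct summand of $V$. If the representations are continuous, the subgroup is open.
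\end{lemma}

\begin{proof}
Let $M$ be the identity component of the Zariski closure of the image of $\Pi$ in $GL(V)\times GL(W)$. Replace $\Pi$ by the preimage of $M$. The unipotent radical of $M$ acts trivially on $W$, hence on $V^\vee\otimes V$. So it acts on $V$ by scalars, hence trivially. Thus $M$ is reductive.

Let $\Lambda$ be the character lattice of a maximal torus. The ring $\Q[\Lambda]$ is factorial. Write $x\mapsto\overline x$ for its involution $\lambda\mapsto\lambda^{-1}$. Let $v$ be the character of $V$. The character of $\bigwedge W$ is $w=\prod(1+\lambda_i)$, where the $\lambda_i$ are the weights of $W$. By assumption
$$v\overline v=c\,w\overline w.$$
Every irreducible factor of $w$ is a cyclotomic polynomial in a primitive element of $\Lambda$. Such a factor is preserved by the involution up to a unit. Comparing multiplicities, we see that $v$ and $w$ differ by a unit: $v=r\eta w$ with $r\in\Q^\times$ and $\eta\in\Lambda$.

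Now $r^2=c$, and $r>0$ by comparing dimensions, so $r$ is a positive integer. Since $v$ and $w$ are invariant under the Weyl group, so is $\eta$. Hence $\eta$ extends to a character of $M$. A representation of $M$ is determined by its character, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:rank one}
Let $\cD$ be smooth and proper over a smooth complex variety $S$. Every local subsystem of rank one in $H(\cD)$ has finite monodromy.
\end{lemma}

\begin{proof}
Restrict to a smooth affine curve whose fundamental group surjects onto that of $S$. By regularity, the subsystem comes from an algebraic line subbundle $\mathcal L$ preserved by $\nabla$.

By \cite{To}, we can descend the curve, the smooth and proper category $\cD$, and $\mathcal L$ to a finitely generated ring $A\subset\C$. After localizing $A$, the Hochschild and periodic cyclic homology are projective and commute with base change. At every closed point of $\Spec A$ the $p$-curvature of $H(\cD)$ is nilpotent, so that of $\mathcal L$ is zero.

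Over a number field, a connection of rank one on a curve with vanishing $p$-curvature at almost all primes has finite monodromy (\cite{CC}; see also \cite{A}). This applies at every $\overline\Q$-point of $\Spec A$. Localizing again, we may assume that the complex points of $\Spec A$ form a manifold over which the family of curves is topologically locally trivial. The monodromy of $\mathcal L$ along a loop is then locally a holomorphic function on this manifold. Its values on a dense subset are roots of unity. So it has absolute value one, is locally constant, and is a root of unity everywhere.
\end{proof}

Finally we recover the filtration. Let $\cO\langle\kappa\rangle$ be the trivial connection of rank one, placed in filtration degree $\kappa$.

\begin{lemma}\label{lem:filtration}
Let $V$ be a regular semisimple connection on $S$ with a finite filtration by subbundles. Assume that $V$ has a nonzero flat section, and that $\End V\simeq H(P)$ as filtered connections, with $P$ smooth and projective. Then $V$ is a filtered direct summand of $H(P)\otimes\cO\langle\kappa\rangle$ for some $\kappa$.
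\end{lemma}

\begin{proof}
Let $\mathcal A$ be the algebra of flat endomorphisms of $V$. It is a product of matrix algebras. Let $\pi:\End V\to\mathcal A\otimes\cO$ be the projection along the nontrivial isotypic components. By \eqref{eq:deligne}, $\pi$ preserves $F$, and the filtration on $\mathcal A\otimes\cO$ is constant. The trace form is flat, so $\operatorname{tr}(xy)=\operatorname{tr}(x\,\pi(y))$ for $x\in\mathcal A$ and $y\in\End V$.

The filtration on $\End V$ is finite and multiplicative. So $F^1\mathcal A$ is a nilpotent subalgebra, and we can choose bases in which it is strictly upper triangular in every simple factor of $\mathcal A$. Let $e$ be a diagonal matrix unit in the factor that belongs to the trivial local system. For every $y\in F^1\End V$,
$$\operatorname{tr}(ey)=\operatorname{tr}(e\,\pi(y))=0.$$
The orthogonal complement of $F^1\End V$ is $F^0\End V$. Hence $e$ preserves the filtration of $V$.

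The image of $e$ is thus a filtered direct summand $\cO\langle\kappa\rangle$ of $V$. Therefore $\cO\langle-\kappa\rangle\otimes V$ is a filtered direct summand of $V^\vee\otimes V\simeq H(P)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:res}, $H(\cC^G)$ is a direct summand of $\bigoplus_{\sigma\in G}H(\cC,\sigma)$. So it is enough to treat one nonzero sector $V=H(\cC,\sigma)$.

We may also replace $S$ by a finite \'etale cover $\nu:S'\to S$. Indeed, $V$ is a filtered direct summand of $\nu_*\nu^*V$, and $\nu_*H(P/S')=H(P/S)$.

By Theorem \ref{thm:end} and Lemma \ref{lem:W}, we may then assume that
$$\End V\simeq H(B)^{\oplus c}$$
as filtered connections. The local system of $H(B)$ is $\bigwedge(W\oplus W^\vee)$. By Lemma \ref{lem:root}, on a further cover $V\simeq\eta\otimes(\bigwedge W)^{\oplus r}$. The local system $\eta$ is a direct summand of $H(\cC^\Gamma)$, so it has finite order by Lemma \ref{lem:rank one}. On one more cover we obtain
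\begin{equation}\label{eq:spinor}
V\simeq\Big(\bigwedge W\Big)^{\oplus r}.
\end{equation}
In particular, $V$ is semisimple and has a nonzero flat section.

By Lemma \ref{lem:filtration}, $V$ is a filtered direct summand of $H(B)^{\oplus c}\otimes\cO\langle\kappa\rangle$. For any complex elliptic curve $E$, the filtered connection $\cO\langle\kappa\rangle$ is a direct summand of $H(E^{|\kappa|}\times S)$. So we can take for $P$ the union of $c$ copies of $B\times E^{|\kappa|}$. The last assertion of the theorem was explained in \ref{ss:hp}. \qed

\section{Proof of Theorem \ref{thm:galois}}

We start with the two results mentioned in the introduction. Let $\mathbf C$ be the completion of $\Ql$.

\begin{proposition}[\cite{CMNN}, Theorem B]\label{prop:descent}
Let a finite $\ell$-group $G$ act on a category $\cC$ linear over a field of characteristic zero. Then $\LK(\cC^G)\to\LK(\cC)^{hG}$ is an equivalence.
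\end{proposition}

Let $\mathbf E=L_{K(1)}\operatorname{TC}^{\mathrm{ref}}(-;\Z_\ell)$. This is a localizing invariant of $\mathbf C$-linear categories, obtained from the refined topological cyclic homology of Efimov and Scholze.

\begin{proposition}[\cite{Ma}, Theorems 1.2 and 1.3]\label{prop:comparison}
Let $\cD$ be smooth and proper over a finite extension of $\Q_\ell$. Then $\pi_i\mathbf E(\cD_{\mathbf C})[1/\ell]$ is a de Rham representation with de Rham module $\HP_i(\cD)$. There is a natural equivariant isomorphism
\begin{equation}\label{eq:HT}
\pi_i\mathbf E(\cD_{\mathbf C})\otimes_{\Z_\ell}\mathbf C\simeq\bigoplus_m\HH_{i+2m}(\cD)\otimes\mathbf C(-m).
\end{equation}
\end{proposition}

\subsection{The K\"unneth formula}

We work over $\overline k$. Tensor products of spectra are $K(1)$-local and are taken over $\LK(\overline k)\simeq KU_\ell$. For every $K(1)$-local localizing invariant $\mathbf F$ there are natural products
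\begin{equation}\label{eq:kunneth}
\LK(\cD)\otimes\mathbf F(\cD')\to\mathbf F(\cD\otimes\cD').
\end{equation}

Let $\cD$ be smooth and proper, and suppose that \eqref{eq:kunneth} is an equivalence for $\mathbf F=\LK$ and $\cD'=\cD^\op$. Then the class of the diagonal bimodule lifts to $\LK(\cD)\otimes\LK(\cD^\op)$. Together with the $\Hom$ pairing, this lift makes $\LK(\cD)$ dualizable. Moreover \eqref{eq:kunneth} is then an equivalence for all $\mathbf F$ and $\cD'$. By the triangle identities, its inverse is
$$\mathbf F(\cD\otimes\cD')\to\LK(\cD)\otimes\LK(\cD^\op)\otimes\mathbf F(\cD\otimes\cD')\to\LK(\cD)\otimes\mathbf F(\cD').$$

This applies to $\cC=\Perf(X)$, by \cite{Th} and the K\"unneth formula in \'etale cohomology. It then applies to $\cD=\cC^G$. Indeed, by Proposition \ref{prop:descent},
$$\LK(\cC^G\otimes\cD')\simeq\big(\LK(\cC)\otimes\LK(\cD')\big)^{hG}\simeq\LK(\cC)^{hG}\otimes\LK(\cD')\simeq\LK(\cC^G)\otimes\LK(\cD').$$
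The middle equivalence holds because $K(1)$-local homotopy fixed points of a finite group agree with homotopy orbits \cite{HS}.

A dualizable $K(1)$-local $KU_\ell$-module has finitely generated homotopy groups. So $T_i(\cD)$ is finite dimensional. The Galois action is continuous, because $\LK/\ell^m$ commutes with the filtered colimit over the finite extensions of $k$.

Now embed $\overline k$ in $\mathbf C$ and take $\mathbf F=\mathbf E(-\otimes_{\overline k}\mathbf C)$. We have $\mathbf E(\mathbf C)=L_{K(1)}\operatorname{TC}(\cO_{\mathbf C})$ by \cite{Ma}, Proposition 2.14, and this is $\LK(\mathbf C)=\LK(\overline k)$ by \cite{BCM} and Suslin rigidity. So \eqref{eq:kunneth}, with $\cD'=\Perf(\overline k)$, gives a natural equivalence $\LK(\cD_{\overline k})\simeq\mathbf E(\cD_{\mathbf C})$. It is equivariant for the decomposition group. Part (a) now follows from Proposition \ref{prop:comparison}.

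\subsection{End of the proof}\label{ss:end galois}

Let $X$ be abelian. We enlarge $k$ whenever necessary. Fix an embedding $j$ of the roots of unity of $k$ into $\Ql$. Then the idempotents of \ref{ss:sectors} act on $T_i\otimes\Ql$, and we obtain sectors $T_i(\cC,\sigma)$. The proof of Lemma \ref{lem:res} applies to them, so it is enough to treat one sector. Since $T_{i+2}=T_i(1)$, it is enough to consider
$$V=T_0(\cC,\sigma)\oplus T_{-1}(\cC,\sigma)(1/2).$$

We first compute the Hodge-Tate weights. Let $\tau:k\to\Ql$ be an embedding, and let $n$ be the order of $\sigma$. Define $t=t(\tau)\in(\Z/n)^\times$ by $j=\tau^t$ on the $n$-th roots of unity. On $\HH_\bullet(\cC^\Gamma)\otimes_{k,\tau}\mathbf C$, the idempotent $e_\sigma$ defined by means of $j$ cuts out the sector of $\sigma^t$. So, by \eqref{eq:HT}, the Hodge-Tate decomposition of $T_i(\cC,\sigma)$ at $\tau$ is
\begin{equation}\label{eq:weights}
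\bigoplus_m\HH_{i+2m}(\cC,\sigma^{t(\tau)})\otimes_{k,\tau}\mathbf C(-m).
\end{equation}

The source and the target of the functor $\Psi$ both satisfy the hypotheses of part (a). Take $\tau$ with $t(\tau)=1$. By Theorem \ref{thm:end} and the naturality of \eqref{eq:HT}, $\Psi$ induces an isomorphism on the corresponding summands of $T_i\otimes\Ql$. By the K\"unneth formula, duality, and Lemma \ref{lem:W},
$$V^\vee\otimes V\simeq\Big(\bigwedge(W\oplus W^\vee)\Big)^{\oplus c},\qquad W\subset H^1(B_{\overline k},\Ql)(1/2).$$
Assume $V\neq0$. Lemma \ref{lem:root} gives $V\simeq\eta\otimes(\bigwedge W)^{\oplus r}$ on an open subgroup.

The character $\eta$ is a direct summand of $V$. So either $\eta$ or $\eta(-1/2)$ is Hodge-Tate at all places above $\ell$. A Hodge-Tate character is locally algebraic and comes from an algebraic Hecke character (\cite{S}, Chapter III). On an open subgroup it therefore belongs to the tensor category generated by the Tate modules of abelian varieties with complex multiplication.

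It follows that $T_i(\cC,\sigma)$ is a direct sum of representations of the form $U(m/2)$, where $U$ is a summand of the cohomology of an abelian variety. The Hodge-Tate weights of $T_i(\cC,\sigma)$ are integers, so $m$ is even.

It remains to find the weight. Since $W$ is pure of weight zero, $V$ is pure of the same weight as $\eta$. This weight is proportional to the sum, over all $\tau$, of the Hodge-Tate weights of $\det V$. By \eqref{eq:weights}, each dimension of $\HH_m(\cC,\sigma^{t(\tau)})$ contributes $m/2$ to the sum. The values $t$ and $-t$ occur equally often, and their contributions cancel by \eqref{eq:dual}. Hence $V$ has weight zero, and $T_i(\cC,\sigma)$ has weight $-i$. Its irreducible summands therefore occur in spaces $H^{2j-i}(P_{\overline k},\Ql(j))$ with $P$ abelian. This proves (b) over $\Ql$, and hence over $\Q_\ell$ by semisimplicity. \qed

\section{Proof of Theorem \ref{thm:fourier}}\label{s:fourier}

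Let $X$ be an abelian scheme of relative dimension $g=2d$. Let $L$ be a symmetric line bundle, trivial along the zero section, that defines a principal polarization. Assume that the determinant of the Hodge bundle is trivial. Such data exist \'etale locally on the base of any principally polarized family.

Let $\mathcal F$ be the functor with kernel
$$\mathcal P=m^*L\otimes p_1^*L^{-1}\otimes p_2^*L^{-1},$$
where $m$ is the group law. By \cite{Mu}, $\mathcal F^2\simeq(-1)^*[-g]$. So $\sigma=\mathcal F[d]$ satisfies $\sigma^2\simeq(-1)^*$ and $\sigma^4\simeq\operatorname{id}$.

The obstruction to making this into a coherent action of $\Z/4$ lies in $H^3(\Z/4,R^\times)$; compare \cite{BO}. This group is the $4$-torsion of $R^\times$, and inflation to $\Z/16$ raises its elements to the fourth power. Hence $\sigma$ generates an action of $\Gamma=\Z/16$. Fix any such action. By Proposition \ref{prop:orlov} it gives an automorphism $f$ of $Y$ with $f^2=-1$. So $B=0$ and $W=0$.

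\smallskip

(a) We have $\Delta^*\mathcal P=[2]^*L\otimes L^{-2}\simeq L^2$. By \eqref{eq:trace}, $\HH_d(X,\sigma)=\Gamma(X,L^2)$, and all the other groups vanish. This module has rank $2^g$. The filtration on $H(X,\sigma)$ has a single step, so $H(X,\sigma)=\Gamma(X,L^2)$.

\smallskip

(b) The monodromy is finite by \eqref{eq:spinor}. The second assertion is \'etale local on $S$.

Let $x$ be a section of $X[2]$, and put $\mathcal P_x=\mathcal P|_{x\times X}$. Locally on $S$,
$$(t_x\times t_x)^*\mathcal P\simeq\mathcal P\otimes(\mathcal P_x\boxtimes\mathcal P_x),\qquad \mathcal P_x^{\otimes2}\simeq\cO_X .$$
So the autoequivalence $\Phi_x=\mathcal P_x\otimes t_x^*$ commutes with $\sigma$ up to isomorphism. The obstruction to making it $\Gamma$-equivariant lies in $H^2(\Gamma,R^\times)=R^\times/R^{\times16}$, and it vanishes on an \'etale cover. Then $\Phi_x$ acts on $\cC^\Gamma$ and commutes with the characters of $\Gamma$. It therefore induces a horizontal automorphism of $H(X,\sigma)$.

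By \eqref{eq:trace}, this automorphism is $t_x^*$ followed by an isomorphism $t_x^*L^2\simeq L^2$. In other words, it is an element of the theta group of $L^2$ lying over $x$. The theta group acts irreducibly on each fiber of $\Gamma(X,L^2)$. So two connections that are projectively invariant under these elements differ by a scalar $1$-form. The heat connection is projectively invariant under the theta group \cite{W}. Hence the two projective connections agree.

\smallskip

(c) Since $W=0$, the argument of \ref{ss:end galois} shows that an open subgroup acts on $T_{-d}(X,\sigma)$ by a character $\eta$. For odd $t$, the functor $\sigma^t$ is isomorphic to $\sigma^{\pm1}$ according as $t\equiv\pm1 \pmod 4$. By (a) and \eqref{eq:dual}, $\HH_\bullet(X,\sigma^t)$ has dimension $2^g$ and lies in degree $\pm d$. By \eqref{eq:weights}, $T_{-d}(X,\sigma)$ has dimension $2^g$, and the Hodge-Tate type of $\eta$ at $\tau$ is
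$$\mathbf C(-d)\ \text{ if }\tau(i)=j(i),\qquad \mathbf C\ \text{ if }\tau(i)=-j(i).$$

The automorphism $(x,y)\mapsto(-x,iy)$ of $E$ multiplies $dx/y$ by $i$. Let $\chi$ be its eigenline in $H^1(E_{\overline\Q},\overline\Q_2)$ with eigenvalue $j(i)$. The Hodge-Tate type of $\chi$ is $\mathbf C(-1)$ in the first case and $\mathbf C$ in the second. So all the Hodge-Tate weights of $\eta\chi^{-d}$ vanish. Such a character has finite order (\cite{S}, Chapter III), and (c) follows. \qed

\begin{remark}
For $g=2$, the four copies of $\chi$ recall Varley's abelian fourfold, which is isogenous to $E^4$ and occurs as a constant Prym variety of the Humbert curves \cite{V}. We have not proved that the two phenomena agree. For a general $X$ of larger dimension, we do not know a family of Fourier-invariant complexes whose Chern character accounts for $\chi^{\otimes d}$. The lattice conjecture predicts that one exists.
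\end{remark}

\end{document}
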